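\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notations}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Homaloidal cubics and Hua's formula]{Homaloidal cubics, Hua's formula
and prehomogeneous symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Chaput and Sabatino \cite{cs} proved that an irreducible cubic form with
  polynomial multiplicative Legendre transform is the relative invariant of an
  irreducible prehomogeneous symmetric space. We give a short proof which uses
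  only differential calculus and unique factorization of polynomials. It needs
  neither projective duality nor Jordan algebras: the symmetries of the cubic
  come from an analogue of Hua's formula, which is checked in two lines. We
  then recover the classification of these cubics by the four Severi varieties.
\end{abstract}
\maketitle

Consider a homogeneous polynomial $f$ on a complex vector space $V$ of finite
dimension at least two, and write $f':V\to V^*$ for its differential. Suppose
that $\det\mathrm{Hess}(\ln f)$ is not identically zero. Then $f'/f$ is a local
isomorphism near a general point, so that the equation
\begin{equation}\label{equation:definition}
  f_*\left(\frac{f'(x)}{f(x)}\right)=\frac{1}{f(x)}
\end{equation}
defines a function $f_*$ on an open subset of $V^*$. This is the
\emph{multiplicative Legendre transform} of Etingof, Kazhdan and Polishchuk
\cite[Section 3.3]{ekp}.

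\begin{definition}
  A polynomial $f$ as above is \emph{EKP-homaloidal} if $f_*$ is a polynomial.
\end{definition}

For such an $f$, equation \eqref{equation:definition} is an identity of
rational functions, so it holds wherever $f(x)\ne0$. Replacing $x$ by
$x/\lambda$ shows that $f_*$ is homogeneous of the same degree as $f$.

\begin{notation}
  We use the classical topology, identify $V^{**}$ with $V$, and write
  $\partial_v$ for the derivative in the direction $v$. The set
  $\Omega=\{x\in V: f(x)\neq0\}$ is connected, being the complement of a
  complex hypersurface. For $x\in\Omega$ put
  \begin{equation*}
    \phi(x)=\frac{f'(x)}{f(x)}\in V^*,\qquad \tau_x=-d_x\phi:V\to V^*.
  \end{equation*}
  We also view $\tau_x$ as the symmetric bilinear form
  $\tau_x(u,v)=-\partial_u\partial_v\ln f(x)$. Since $\phi$ and $\tau$ are
  homogeneous of degrees $-1$ and $-2$, Euler's identity and the symmetry of
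  the third derivative of $\ln f$ give
  \begin{equation}\label{equation:euler}
    \tau_x(x)=\phi(x),\qquad
    \frac{d}{dt}\Big|_{t=0}\tau_{x+tv}(x)
    =\frac{d}{dt}\Big|_{t=0}\tau_{x+tx}(v)=-2\tau_x(v).
  \end{equation}
\end{notation}

An algebraic subgroup $G\subset GL(V)$ makes $V$ a \emph{prehomogeneous
symmetric space} if there are a point $e$ with dense open orbit and an
involutive automorphism $\sigma$ of $G$ such that
\begin{equation*}
  (G^\sigma)^\circ\subseteq G_e\subseteq G^\sigma .
\end{equation*}
Here $G_e$ is the stabilizer of $e$, $G^\sigma$ is the fixed subgroup of
$\sigma$, and $(G^\sigma)^\circ$ is its identity component. The space is
\emph{irreducible} if $0$ and $V$ are its only $G$-stable subspaces. A
\emph{relative invariant} is a nonzero polynomial which each element of $G$
multiplies by a constant.

\begin{theorem}[{\cite[Theorem 2]{cs}}]\label{theorem:principal}
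  For an irreducible EKP-homaloidal cubic $f$, the group
  \begin{equation*}
    G=\{g\in GL(V): f\circ g\in\C^*f\}
  \end{equation*}
  makes $V$ an irreducible prehomogeneous symmetric space. The open orbit is
  $\Omega$, and the relative invariants are, up to scalars, the powers of $f$.
\end{theorem}

\begin{remark}
  Corollary \ref{corollary:principal} below was stated in \cite{ekp}. Chaput
  and Sabatino pointed out a gap in the argument given there, and deduced the
  statement from Theorem \ref{theorem:principal}. To construct elements of $G$
  they identify the singular locus of $\{f_*=0\}$ with the dual variety of
  $\{f=0\}$. To obtain irreducibility they show that $G$ is transitive on the
  singular locus of the cubic and on the set of fibres of its Gauss map.

  The shortest earlier proof that we know is due to Pirio and Russo
  \cite[Corollary 5.9]{pr}; see also Kim's version \cite[Section 3]{kim}. It
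  obtains a Jordan algebra from McCrimmon's characterization of inversion maps
  \cite{mccrimmon:axioms}, and proves it semisimple through a description of
  its radical. The group then comes from the theory of semisimple Jordan
  algebras. Ye \cite[Remark 4.3 and Proposition 4.4]{ye} gives another route,
  which relies on the classification of homogeneous Legendrian varieties.

  Our contribution is to replace these tools by the direct computations of
  Lemmas \ref{lemma:hua} and \ref{lemma:irreducible}. The passage from the
  operators $\tau_e^{-1}\tau_x$ to a symmetric open orbit is not new: it
  follows \cite[Section 3]{chaput:scorza} and \cite{cs}, and we give it in
  full. Jordan algebras enter only afterwards, to name the four cubics.
\end{remark}

\begin{corollary}[{\cite[Theorem 3.10]{ekp}, \cite[Corollary 4]{cs}}]
  \label{corollary:principal}
  For $f$ as in Theorem \ref{theorem:principal}, the hypersurface
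  $\{f=0\}\subset\p(V)$ is the secant variety of its singular locus, and this
  locus is one of the four Severi varieties.
\end{corollary}

We begin with the two lemmas. The first uses that $f$ and $f_*$ are cubic, the
second that $f$ is irreducible.

\begin{lemma}\label{lemma:hua}
  Let $f$ be an EKP-homaloidal cubic. For every $x\in\Omega$ the map $\tau_x$
  is invertible, and
  \begin{equation}\label{equation:similarity}
    f_*(\tau_x(v))=\frac{f(v)}{f(x)^2}\qquad\text{for all }v\in V.
  \end{equation}
\end{lemma}

\begin{proof}
  Differentiating \eqref{equation:definition} in the direction $v$ and using
  $\phi(x)=\tau_x(x)$, we find
  $\tau_x\big(v,f_*'(\phi(x))\big)=\tau_x(v,x)/f(x)$. Hence
  \begin{equation}\label{equation:gradient}
    f_*'(\phi(x))=\frac{x}{f(x)}
  \end{equation}
  on the dense set where $\tau_x$ is invertible, and so on all of $\Omega$.
  Thus $f_*'/f_*$ is a left inverse of $\phi$ on $\Omega$, and every $\tau_x$
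  is invertible by the chain rule.

  Any cubic form $F$ satisfies
  \begin{equation*}
    F(a-b)=F(a)-F'(a)(b)+F'(b)(a)-F(b).
  \end{equation*}
  Apply this first to $f_*$, using \eqref{equation:definition} and
  \eqref{equation:gradient}, and then to $f$. For $x,y\in\Omega$ we get
  \begin{equation}\label{equation:hua}
    \begin{split}
      f_*\big(\phi(x)-\phi(y)\big)
      &=\frac1{f(x)}-\frac{f'(y)(x)}{f(x)f(y)}
        +\frac{f'(x)(y)}{f(x)f(y)}-\frac1{f(y)}\\
      &=\frac{f(y-x)}{f(x)f(y)}.
    \end{split}
  \end{equation}
  Now put $y=x+tv$, divide by $t^3$ and let $t$ tend to $0$.
\end{proof}

\begin{remark}
  For the determinant, \eqref{equation:hua} is the formula
  \begin{equation*}
    \det(x^{-1}-y^{-1})=\frac{\det(y-x)}{\det x\,\det y},
  \end{equation*}
  which is classical for Jordan algebras and usually named after Hua, see
  \cite[Chapter X]{asc}. The point is that it can be proved before any product
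  is available. Equation \eqref{equation:gradient} is already in \cite{ekp}.
  In \cite[Proposition 4.4]{ye} it provides a second chart on the Legendrian
  variety of $f$, and \eqref{equation:hua} can be read as the symplectic
  pairing of two points, computed in both charts. The restriction on the
  degree is essential: Kogiso and Sato \cite{ks} found EKP-homaloidal quartics
  which are not relative invariants of any prehomogeneous vector space.
\end{remark}

\begin{lemma}\label{lemma:irreducible}
  Let $f$ be irreducible and EKP-homaloidal, and let $u,v\in V$. If
  $\tau_x(u,v)=0$ for all $x$ in a nonempty open subset of $\Omega$, then
  $u=0$ or $v=0$.
\end{lemma}

\begin{proof}
  The hypothesis gives the polynomial identity
  \begin{equation*}
    f\cdot\partial_u\partial_vf=\partial_uf\cdot\partial_vf .
  \end{equation*}
  So $f$ divides one of the factors on the right, say $\partial_uf$, which
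  must vanish because its degree is smaller. Then $\tau_x(u)=0$ for all
  $x\in\Omega$, and $u=0$ since $\tau_x$ is generically invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:principal}]
  Fix $e\in\Omega$ and, for $x\in\Omega$, put
  \begin{equation*}
    \langle u,v\rangle=\tau_e(u,v),\qquad H_x=\tau_e^{-1}\tau_x\in GL(V).
  \end{equation*}
  Then $H_e=\Id$ and $\tau_x(u,v)=\langle H_xu,v\rangle$. Applying $f_*$ to
  $\tau_e(H_xv)=\tau_x(v)$, we obtain $f(H_xv)/f(e)^2=f(v)/f(x)^2$ from
  \eqref{equation:similarity}. Therefore $H_x\in G$.

  \emph{The open orbit.} The map $\psi(x)=H_xe$ takes its values in $Ge$. It
  fixes $e$, and $d_e\psi=-2\,\Id$ by \eqref{equation:euler}. By the inverse
  function theorem $Ge$ contains a neighbourhood of $e$, hence is open. Since
  $e$ was arbitrary, all orbits in the connected set $\Omega$ are open, and so
  $\Omega=Ge$. In particular a relative invariant has no zero in $\Omega$. As
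  $f$ is irreducible, such an invariant is a constant times a power of $f$.

  \emph{The involution.} Let $g^\dagger$ be the adjoint of $g$ for the
  nondegenerate symmetric form $\langle\,,\rangle$. Then
  $\sigma(g)=(g^\dagger)^{-1}$ is an involutive automorphism of $GL(V)$. An
  element $g\in G$ changes $\ln f$ by a constant, so
  $\tau_{ge}(gu,gv)=\tau_e(u,v)$. This says that $g^\dagger H_{ge}\,g=\Id$,
  that is,
  \begin{equation}\label{equation:involution}
    \sigma(g)=H_{ge}\,g\qquad\text{for all }g\in G.
  \end{equation}
  Hence $\sigma$ preserves $G$, and $G^\sigma=\{g\in G:H_{ge}=\Id\}$ contains
  $G_e$. Moreover the connected set $(G^\sigma)^\circ e$ lies in
  $\psi^{-1}(e)$, where $e$ is isolated because $d_e\psi$ is invertible. Thus
  $(G^\sigma)^\circ\subseteq G_e$.

  \emph{Irreducibility.} Let $W\subseteq V$ be a subspace which is stable
  under $G$, or merely under $H_x$ for all $x$ near $e$. For $u\in W$ and
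  $v\in W^\perp$ we have $\tau_x(u,v)=\langle H_xu,v\rangle=0$ for $x$ near
  $e$. By Lemma \ref{lemma:irreducible} either $W=0$ or $W^\perp=0$, and in
  the second case $W=V$.
\end{proof}

For Corollary \ref{corollary:principal} we need some standard facts. A
\emph{Jordan algebra} is here a finite-dimensional commutative complex algebra
$J$ with unit in which $a(a^2b)=a^2(ab)$. It is power-associative, and there is
a polynomial $m(t,x)$ on $\C\times J$, monic in $t$, which for general $x$ is
the minimal polynomial of $x$ \cite[Section II.2]{asc}. Its degree $r$ in $t$
is the \emph{rank} of $J$, and $(-1)^rm(0,x)$ is the \emph{determinant}. As in
\cite{cs}, we use the classification of simple Jordan algebras, together with
the usual models of the Severi varieties.

\begin{theorem}[{\cite[Chapter V]{jacobson}, \cite[Chapter IV]{zak}}]
  \label{theorem:classification}
  A simple Jordan algebra of rank three is isomorphic to the algebra of
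  Hermitian $3\times3$ matrices over the complexification of $\mathbb R$,
  $\C$, $\mathbb H$ or $\mathbb O$. The singular locus of the projective
  hypersurface defined by the determinant is, respectively, the Severi variety
  \begin{equation*}
    v_2(\p^2)\subset\p^5,\quad \p^2\times\p^2\subset\p^8,\quad
    \mathrm{Gr}(2,6)\subset\p^{14},\quad \mathbb{OP}^2\subset\p^{26},
  \end{equation*}
  and the hypersurface is its secant variety.
\end{theorem}

The product used below goes back to Koecher and McCrimmon
\cite{mccrimmon:norms}, and is the one used in \cite{cs}. We check its
properties directly. The argument for the Jordan identity is adapted from the
theory of symmetric cones \cite[Chapter III]{asc}.

\begin{proof}[Proof of Corollary \ref{corollary:principal}]
  By Theorem \ref{theorem:classification} it is enough to make $V$ a simple
  Jordan algebra of rank three with determinant $f$. Keep the notation of the
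  previous proof, with $e$ chosen so that $f(e)=1$. Since $H$ maps $\Omega$ to
  $G$ and $H_e=\Id$, the operators $L_a=-\frac12d_eH(a)$, for $a\in V$, lie in
  the Lie algebra $\mathfrak g$ of $G$. Define $ab=L_ab$. Then
  \begin{equation}\label{equation:product}
    \langle ab,c\rangle=\tfrac12\,\partial_a\partial_b\partial_c\ln f(e)
  \end{equation}
  is symmetric in $a,b,c$, so the product is commutative and
  $L_a^\dagger=L_a$. Also $ae=-\frac12d_e\psi(a)=a$, so $e$ is a unit.

  \emph{The Jordan identity.} The element $D=[L_b,L_c]$ of $\mathfrak g$ kills
  $e$. Hence $\exp(tD)$ lies in $G_e$ and preserves $f$. By
  \eqref{equation:product} it preserves the cubic form
  $a\mapsto\langle a^2,a\rangle$. Differentiating at $t=0$ gives
  \begin{equation*}
    0=\langle Da,a^2\rangle=\langle b(ca)-c(ba),a^2\rangle
     =\langle c,\,a(a^2b)-a^2(ab)\rangle ,
  \end{equation*}
  and $c$ is arbitrary.

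  \emph{Simplicity.} The element $g=\exp L_a$ of $G$ is self-adjoint, so
  $H_{ge}=\exp(-2L_a)$ by \eqref{equation:involution}. The points
  $\exp(L_a)e=e+a+\cdots$ fill a neighbourhood of $e$. An ideal is therefore
  stable under $H_x$ for all $x$ near $e$, and we have seen that such a
  subspace is $0$ or $V$.

  \emph{The determinant.} Put $x^\#=\tau_e^{-1}(f'(x))$. Since
  $L_a\in\mathfrak g$, the polynomial $x\mapsto f'(x)(ax)=\langle
  xx^\#,a\rangle$ is a constant multiple of $f$. Evaluating at $e$, we see that
  the constant is $f'(e)(a)=\langle e,a\rangle$. Hence $xx^\#=f(x)e$. Next,
  Taylor's formula and \eqref{equation:product} give
  \begin{align*}
    f(e+tx)&=1+s_1(x)t+s_2(x)t^2+f(x)t^3,\\
    \tau_e^{-1}(\phi(e+tx))&=e-tx+t^2x^2+O(t^3),
  \end{align*}
  where the first line defines $s_1$ and $s_2$. The product of the left-hand
  sides is $(e+tx)^\#$, and comparing coefficients of $t^2$ yields
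  $x^\#=x^2-s_1(x)x+s_2(x)e$. So the equality $xx^\#=f(x)e$ says that every
  $x$ is a root of
  \begin{equation*}
    t^3-s_1(x)t^2+s_2(x)t-f(x)=f(te-x).
  \end{equation*}
  Consequently the monic polynomial $m(t,x)$ divides $f(te-x)$. The latter is
  irreducible, because it is obtained from $f(x)$ by the invertible linear
  substitution $(t,x)\mapsto(t,te-x)$. Thus $m(t,x)=f(te-x)$, so the rank is
  three and the determinant is $f$.
\end{proof}

\end{document}
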